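\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\avg}[1]{\{\!\{#1\}\!\}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\dvh}{\nabla_h\!\cdot}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\MHD}{\mathrm{MHD}}
\newcommand{\sump}{\sum_{\mathrm{pairs}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A conservative and symmetric hyperbolic divergence cleaning for the ideal and resistive MHD equations: Continuous analysis and entropy stable discontinuous Galerkin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
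The entropy balance of magnetohydrodynamics (MHD) depends on the divergence-free constraint. Entropy stable methods that do not enforce this constraint exactly therefore add a non-conservative term of Godunov--Powell type, which can spoil the jump conditions. We show that this term is not needed. Our first contribution is a system of nine conservation laws, with a strictly convex entropy on a convex state space, whose weak solutions with vanishing ninth component are exactly the weak solutions of MHD. It has the fluxes of the generalized Lagrange multiplier (GLM) model, but different conserved variables. We also prove that the divergence error of such an extension cannot obey a constant coefficient system, whatever the number of auxiliary fields. Our second contribution is a nodal discontinuous Galerkin method of arbitrary order for the ideal and resistive equations that is both conservative and entropy stable, without any discrete divergence constraint. For the ideal equations, its element means stay admissible under an explicit time step restriction, and it converges at high order to smooth solutions. With a conservative coarse grid correction and a fixed cleaning speed, every bounded strong limit of the method is a divergence-free entropy weak solution of ideal MHD.
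\end{abstract}
\end{frontmatter}

\section{Introduction}

The equations of magnetohydrodynamics (MHD) are the basic fluid model for plasmas in astrophysics, space physics and fusion research. Their solutions develop shocks, and two properties of a numerical method then become decisive. Conservation makes limits of the approximation satisfy the correct jump conditions \cite{LW}. Entropy stability provides nonlinear bounds and enforces the second law of thermodynamics. For gas dynamics, discontinuous Galerkin (DG) methods with summation-by-parts (SBP) operators have both properties at any order \cite{FC,Carpenter,Gassner}.

For MHD the two properties have been in conflict, because the entropy balance holds only under the constraint
\begin{equation}\label{divB}
\dv B=0 .
\end{equation}
Godunov \cite{Godunov72} restored the entropy balance and the symmetric hyperbolic structure for general fields by adding a non-conservative term proportional to $\dv B$. This term, in the form of Powell et al.\ \cite{Powell} or Janhunen \cite{Janhunen}, underlies the entropy stable schemes of \cite{CK,LSZ} and the positivity preserving schemes of \cite{WuShu}. It is also present in the recent methods \cite{YueWu,LJS,CWY}, which add positivity or fully discrete entropy inequalities to entropy stability. However, T\'oth \cite{Toth} observed that it can produce wrong jumps that persist under refinement. The known way to remove the term from high-order methods is to make the discrete field globally divergence-free \cite{LGJZ,YCW}. This requires special spaces, which every limiter must then respect.

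Hyperbolic divergence cleaning by a generalized Lagrange multiplier (GLM) needs no such spaces, but it has met the same conflict. The system of Dedner et al.\ \cite{Dedner} is conservative and is not compatible with the entropy \cite{Derigs}. The system of Derigs et al.\ \cite{Derigs}, extended to resistive flows and to DG methods by Bohm et al.\ \cite{Bohm}, is compatible with the entropy and is not conservative. The later models \cite{BD,DLN} also contain non-conservative terms. A cleaning with both properties is known for the linear Maxwell equations \cite{Dumbser}, where the energy balance does not need the constraint.

The goal of this work is to resolve this conflict at the level of the differential equations. The construction is short. The cleaning variable $\sigma$ satisfies $\sigma_t+\dv B=0$, so the Powell term $\Phi\,\dv B$ equals $-\Phi\sigma_t$. We replace it by $-(\Phi\sigma)_t$. The difference $\sigma\Phi_t$ is orthogonal to the entropy variables, and hence the entropy balance is unchanged. The result is a system of conservation laws in which momentum and magnetic field are replaced by
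\[
m=\rho v-\sigma B,\qquad b=B-\sigma v ,
\]
and the energy is modified accordingly. The entropy turns out to be strictly convex in these variables on the whole state space. To our knowledge, no conservative extension of MHD with a convex entropy was known before.

There is one price to pay. In the system of Dedner et al.\ the divergence error solves a wave equation with constant coefficients, so that even rough solutions preserve \eqref{divB}. We prove that this feature is incompatible with a convex entropy. To control rough limits we therefore add a coarse grid version of parabolic cleaning \cite{Marder,Dedner}, which is conservative and dissipates entropy.

The paper is organized as follows. Sec.~\ref{sec:cont} contains our first main result, the conservative symmetric hyperbolic system (Theorem~\ref{thm:main}), together with the obstruction just mentioned (Theorem~\ref{thm:nogo}). Sec.~\ref{sec:dg} defines the DG approximation. Our second main result consists of the properties of this method: conservation, entropy stability and positivity in Sec.~\ref{sec:es}, and convergence in Sec.~\ref{sec:conv}. Sec.~\ref{sec:concl} lists what remains open.

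\section{Continuous entropy analysis}\label{sec:cont}

We work on the periodic box $\Omega=(\R/\mathbb Z)^3$. A flux $f$ is specified by its component $f_n=f\cdot n$, which is linear in $n\in\R^3$. Likewise $v_n=v\cdot n$ and $B_n=B\cdot n$. State vectors are ordered as mass, momentum, energy, magnetic field and cleaning variable.

\subsection{Conservative GLM-MHD equations}

Let $\rho,v,p,B$ be the density, velocity, pressure and magnetic field, and let $\gamma>1$. Ideal MHD is the system $u_t+\dv f^{\MHD}=0$ with \eqref{divB}, where
\begin{equation}
u=\begin{pmatrix}\rho\\ \rho v\\ \frac{p}{\gamma-1}+\frac12\rho|v|^2+\frac12|B|^2\\ B\end{pmatrix},\qquad
f^{\MHD}_n=\begin{pmatrix}\rho v_n\\ \rho v_nv+(p+\frac12|B|^2)n-B_nB\\ v_n\big(\frac12\rho|v|^2+\frac{\gamma p}{\gamma-1}+|B|^2\big)-B_n\,v\cdot B\\ v_nB-B_nv\end{pmatrix}.
\end{equation}
The Powell vector is $\Phi=(0,B,v\cdot B,v)$. We fix a cleaning speed $c>0$, introduce a scalar $\sigma$, and define
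\begin{equation}\label{U}
U=\begin{pmatrix}\rho\\ m\\ E\\ b\\ \sigma\end{pmatrix}
=\begin{pmatrix}\rho\\ \rho v-\sigma B\\ \frac{p}{\gamma-1}+\frac12\rho|v|^2+\frac12|B|^2-\sigma\,v\cdot B+\frac12c^2\sigma^2\\ B-\sigma v\\ \sigma\end{pmatrix},\qquad
f_n=\begin{pmatrix}f^{\MHD}_n\\ B_n\end{pmatrix}+c^2\sigma g_n ,
\end{equation}
with $g_n=(0,0,B_n,n,0)$. As a function of the primitive variables, $f$ is the advective flux of \cite{Bohm}, whose cleaning variable is $\psi=c\sigma$. Only the conserved variables are new. The complete model is
\begin{equation}\label{sys}
U_t+\dv f(U)=\dv f^v+\nu\,\dv\big((\dv B)\,g\big).
\end{equation}
Here $\nu\ge0$ is an optional parabolic cleaning coefficient, and $f^v$ is the usual viscous and resistive flux,
\[
f^v_n=\big(0,\ \tau n,\ v\cdot\tau n+\kappa\,n\cdot\nabla T+\mu_R B\cdot Jn,\ \mu_RJn,\ 0\big),
\]
with $T=p/\rho$, $\tau=\mu(\nabla v+\nabla v^T-\frac23(\dv v)I)$, $J_{jk}=\partial_kB_j-\partial_jB_k$ and constants $\mu,\mu_R,\kappa\ge0$. The \emph{ideal} case is $f^v=0$.

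\subsection{Thermodynamic properties of the system}

We first recover the primitive variables from $U$. For $\rho>\sigma^2$ put
\[
E_0=\frac{|m+\sigma b|^2}{2(\rho-\sigma^2)}+\frac12|b|^2+\frac12c^2\sigma^2,\qquad
\G=\{U:\ \rho>\sigma^2,\ E>E_0\}.
\]

\begin{lem}[State space]\label{lem:G}
The set $\G$ is open and convex. Formula \eqref{U} is a diffeomorphism from $\{\rho>\sigma^2,\ p>0\}$ onto $\G$, with inverse
\begin{equation}\label{inv}
v=\frac{m+\sigma b}{\rho-\sigma^2},\qquad B=b+\sigma v,\qquad p=(\gamma-1)(E-E_0).
\end{equation}
\end{lem}
\begin{proof}
We have $m+\sigma b=(\rho-\sigma^2)v$ and $(\rho-\sigma^2)|v|^2+|b|^2=\rho|v|^2-2\sigma v\cdot B+|B|^2$, which gives \eqref{inv}. Moreover,
\begin{equation}\label{sup}
E_0=\tfrac12c^2\sigma^2+\max_{v^*,B^*}\Big(m\cdot v^*+b\cdot B^*-\tfrac12\rho|v^*|^2+\sigma v^*\!\cdot B^*-\tfrac12|B^*|^2\Big).
\end{equation}
Indeed, for $\rho>\sigma^2$ the bracket is strictly concave in $(v^*,B^*)$ and stationary at $(v,B)$. The bracket is affine in $(\rho,m,b,\sigma)$. Hence $E_0$ is convex on the convex set $\{\rho>\sigma^2\}$, and $\G$ is convex.
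\end{proof}

We use the physical entropy, and write $\beta$ for the inverse temperature:
\[
S=-\frac{\rho s}{\gamma-1},\qquad s=\ln(p\rho^{-\gamma}),\qquad \beta=\frac\rho p,\qquad \theta=\beta\,v\cdot B .
\]

\begin{thm}[Conservative symmetric hyperbolic extension of MHD]\label{thm:main}
For every $c>0$ the following statements hold.
\begin{enumerate}
\item[(a)] The Hessian of $S$ with respect to $U$ is positive definite on $\G$. The entropy variables are
\begin{equation}\label{w}
w=S'(U)=\Big(\frac{\gamma-s}{\gamma-1}-\frac\beta2|v|^2,\ \beta v,\ -\beta,\ \beta B,\ \theta+\beta c^2\sigma\Big).
\end{equation}
\item[(b)] The identity $w\cdot df_n=d(v_nS)$ holds on $\G$. Thus $U_t+\dv f(U)=0$ is a system of conservation laws with the entropy pair $(S,vS)$, and it is symmetric hyperbolic in $w$. Its entropy flux potential is
\begin{equation}\label{Psi}
\Psi_n=w\cdot f_n-v_nS=\rho v_n+\beta\big(\tfrac12v_n|B|^2+c^2\sigma B_n\big).
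\end{equation}
\item[(c)] Smooth solutions of \eqref{sys}, divergence-free or not, satisfy
\begin{equation}\label{entbal}
S_t+\dv(vS+\kappa\beta\nabla T)=-\beta\big(\tau:\nabla v+\tfrac12\mu_R|J|^2+\nu(\dv B)^2\big)-\kappa\beta^2|\nabla T|^2\le0 .
\end{equation}
\item[(d)] A function $(u,0)$ is a weak solution of \eqref{sys} if and only if $u$ is a weak solution of the MHD equations with \eqref{divB}. The two entropy inequalities are then identical.
\end{enumerate}
\end{thm}
\begin{proof}
(a) As a function of $\rho$ and $\varepsilon=E-E_0=p/(\gamma-1)$, the entropy has the differential $\frac{\gamma-s}{\gamma-1}d\rho-\beta\,d\varepsilon$. By \eqref{sup},
\[
dE_0=-\tfrac12|v|^2d\rho+v\cdot dm+B\cdot db+(v\cdot B+c^2\sigma)\,d\sigma .
\]
These two formulas give \eqref{w}. Inserting $dm=\rho\,dv+v\,d\rho-\sigma\,dB-B\,d\sigma$ and $db=dB-\sigma\,dv-v\,d\sigma$, we find the Hessian form
\[
dw\cdot dU=\frac{d\rho^2}{\rho}+\frac{\rho\,d\beta^2}{(\gamma-1)\beta^2}+\beta\Big((\rho-\sigma^2)|dv|^2+|dB-\sigma\,dv|^2+c^2d\sigma^2\Big).
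\]
It is positive definite because $\rho>\sigma^2$.

(b) The first eight components of $w$ are the entropy variables of MHD. We split the flux into its Euler, magnetic and cleaning parts. The Euler part contributes $d(v_nS)$, as in gas dynamics. The magnetic part contributes
\begin{equation}\label{defect}
\beta\Big(v\cdot d\big(\tfrac12|B|^2n-B_nB\big)-d\big(v_n|B|^2-B_nv\cdot B\big)+B\cdot d(v_nB-B_nv)\Big)=-\theta\,dB_n .
\end{equation}
The term $c^2\sigma g_n$ contributes $-\beta c^2\sigma\,dB_n$, and the ninth component contributes $(\theta+\beta c^2\sigma)\,dB_n$. The last three contributions cancel. Symmetric hyperbolicity follows from (a) and \cite{Godunov61,FL}, and \eqref{Psi} follows by substitution.

(c) We have $w\cdot f^v_n=-\kappa\beta\,n\cdot\nabla T$ and $w\cdot\dv(yg)=-\beta y\,\dv B$ for any scalar $y$. Also,
\begin{equation}\label{visc}
\sum_k\partial_kw\cdot f^v_k=\beta\big(\tau:\nabla v+\tfrac12\mu_R|J|^2\big)+\kappa\beta^2|\nabla T|^2\ge0 .
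\end{equation}
Together with (b) this gives \eqref{entbal}.

(d) For $\sigma=0$ the last equation of \eqref{sys} is \eqref{divB}, and the other eight are then the MHD equations.
\end{proof}

\begin{rem}
The bound $\rho>\sigma^2$ is mild. Since $E\ge\frac12c^2\sigma^2$, we have $\sigma^2/\rho\le2E/(\rho c^2)$. At $\sigma=0$ the wave speeds in a unit direction are the seven MHD speeds and the two roots of $\lambda(\lambda-v_n)=c^2$.
\end{rem}

\begin{rem}[Galilean invariant variant]
We may add $\sigma v_n(-\Phi,1)+c^2\sigma^2(0,\frac12n,v_n,0,0)$ to $f_n$. Since $w\cdot(-\Phi,1)=\beta c^2\sigma$ and $w\cdot d(\Phi,0)=0$, the two terms contribute $\pm\beta c^2\sigma\,d(\sigma v_n)$ to $w\cdot df_n$. So $(S,vS)$ remains an entropy pair. With $D=\partial_t+v\cdot\nabla$, smooth solutions of this variant (with $f^v=0$, $\nu=0$) satisfy $D\rho+\rho\dv v=0$, $Ds=0$ and
\begin{align*}
\rho Dv-\sigma DB&=B\cdot\nabla B-\nabla\big(p+\tfrac12|B|^2+\tfrac12c^2\sigma^2\big),\\
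DB-\sigma Dv&=B\cdot\nabla v-B\,\dv v-c^2\nabla\sigma,\\
D\sigma+\sigma\dv v&=-\dv B .
\end{align*}
Hence conservation, a convex entropy and Galilean invariance can all hold at once. Below we keep the flux \eqref{U}.
\end{rem}

Global convexity is a special property of \eqref{U}. The local construction is general. It applies to every system whose convex entropy is conserved only under linear differential constraints $\sum_k\mathcal M^k\partial_ku=0$, that is, to the contingent entropies of Dafermos \cite[Ch.~5]{Dafermos}. The proof uses Godunov's generating potentials \cite{Godunov61,Godunov72}.

\begin{prop}[General constrained systems]\label{prop:gen}
Let $f^k,S,q^k,\Xi$ be smooth on a convex open set of states $u$, with $S''>0$ and $w=S'$. Let the $\mathcal M^k$ be constant matrices such that
\[
w\cdot df^k+\Xi\cdot\mathcal M^kdu=dq^k .
\]
Near any compact set of states $(u,0)$ there is a system of conservation laws for $(u,\sigma)$, with one component of $\sigma$ per constraint, whose entropy has a positive definite Hessian. On $\sigma=0$ its fluxes are $(f^k,\mathcal M^ku)$ and its entropy pair is $(S,q^k)$.
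\end{prop}
\begin{proof}
Regard all quantities as functions of $w$, introduce new variables $\chi$, and put
\[
L=w\cdot u-S+\tfrac12|\chi-\Xi|^2,\qquad L^k=w\cdot f^k-q^k+\chi\cdot\mathcal M^ku .
\]
Let $\partial$ denote the gradient in $(w,\chi)$, and consider $(\partial L)_t+\sum_k(\partial L^k)_{x_k}=0$. This system has the entropy $(w,\chi)\cdot\partial L-L$ with fluxes $(w,\chi)\cdot\partial L^k-L^k$. The new conserved variable is $\sigma=\partial_\chi L=\chi-\Xi$. By the hypothesis,
\[
dL^k=f^k\cdot dw+\mathcal M^ku\cdot d\chi+\sigma\cdot\mathcal M^kdu .
\]
On $\sigma=0$ we thus have $\partial L=(u,0)$ and $\partial L^k=(f^k,\mathcal M^ku)$, and the entropy pair is $(S,q^k)$. There the Hessian of $L$ is $dw\cdot(S'')^{-1}dw+|d\chi-d\Xi|^2>0$. So $\partial L$ is a local diffeomorphism that is injective on $\sigma=0$, and hence a diffeomorphism near each compact subset of $\sigma=0$. The Hessian of the entropy is the inverse of that of $L$.
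\end{proof}

\subsection{Propagation of the divergence-free constraint}

In the ideal system with $\nu=0$, the divergence error obeys
\begin{equation}\label{constr}
\sigma_t+\dv b+\dv(\sigma v)=0,\qquad(\dv b)_t+c^2\Delta\sigma=0 .
\end{equation}
The system of Dedner et al.\ has no term $\dv(\sigma v)$. We now show that a dependence on the flow cannot be avoided.

Let $\mathcal O$ be a nonempty connected open set of MHD states with $\rho,p>0$. A \emph{conservative extension} is a smooth system $(u,z)_t+\dv F(u,z)=0$, with $z\in\R^d$ and $d\ge0$, that is defined near $\mathcal O\times\{0\}$ and has an entropy $\eta$ with $\eta''>0$. We require, for some constant vector $e\in\R^d$,
\begin{equation}\label{ext}
\eta(u,0)=S(u),\qquad F_n(u,0)=\big(f_n^{\MHD}(u),\,B_ne\big).
\end{equation}
This makes every MHD solution in $\mathcal O$ a solution with $z=0$. We say that the extension has \emph{constant coefficient cleaning} if its magnetic and auxiliary flux components satisfy
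\begin{equation}\label{cc}
n\cdot F_n^B=k(n)\cdot z,\qquad F^z_n=B_ne+A(n)z ,
\end{equation}
with $k$ and $A$ independent of the state. Here $B$ denotes the last three components of $u$.

\begin{thm}[Obstruction to simpler extensions]\label{thm:nogo}
Every conservative extension satisfies $e\cdot\partial_z\eta(u,0)=\theta+\mathrm{const}$. In particular $d\ge1$. No conservative extension, for any $d$, has constant coefficient cleaning.
\end{thm}
\begin{proof}
Let $q$ be the entropy flux. On $z=0$, \eqref{defect} and \eqref{ext} give
\[
d(q_n-v_nS)=(e\cdot\partial_z\eta-\theta)\,dB_n .
\]
The right-hand side is closed for $n=(1,0,0)$ and for $n=(0,1,0)$, so its coefficient is constant. Since $\theta$ is not constant, $e\ne0$.

Now fix $u$, and let $\mathcal A_n$ be the Jacobian of $F_n$ at $(u,0)$. Vary $B$ in the direction $n$, keeping $\rho,v,p$ fixed and $z=0$. The tangent vector of this variation is $X=(0,0,B_n,n,0)$. Differentiating \eqref{ext} and the entropy variables along it gives
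\[
\mathcal A_nX=v_nX+(n\cdot n)(-\Phi,e),\qquad \eta''X=(0,0,0,\beta n,\ell)
\]
for some $\ell$ that is linear in $n$. These identities are polynomial in $n$, so they hold for the complex vector $n=(1,\mathrm i,0)$, for which $n\cdot n=0$. The matrix $\eta''\mathcal A_n$ is symmetric. Hence $\eta''X$ is a left eigenvector of $\mathcal A_n$ with eigenvalue $v_1+\mathrm iv_2$.

Let $P$ be the surjection $(u,z)\mapsto(n\cdot B,z)$. Then $(\eta''X)^T=(\beta,\ell^T)P$. If \eqref{cc} holds, then
\[
P\mathcal A_n=CP,\qquad C=\begin{pmatrix}0&k(n)^T\\ e&A(n)\end{pmatrix}.
\]
It follows that $(\beta,\ell^T)\ne0$ is a left eigenvector of $C$ with eigenvalue $v_1+\mathrm iv_2$. But $C$ is one fixed matrix, while $v$ ranges over an open set. This is a contradiction.
\end{proof}

Thus one extra field is the minimum, and the mixed term in our entropy is forced. The first assertion also shows that, for $d=1$, a damping term $-\alpha z$ in the last equation alone produces entropy of both signs. This is why \eqref{sys} has a parabolic term in its place. The constraint is nevertheless preserved.

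\begin{lem}[Preservation of the constraint]\label{lem:constr}
Let $U$ be a weak solution of the ideal system \eqref{sys} on $[0,t_f]$ with values in a compact subset of $\G$. Suppose that $\sigma=0$ and $\dv B=0$ initially. Assume either that $\nu=0$ and $U$ is Lipschitz, or that $\nu>0$ and $\dv B\in L^2((0,t_f)\times\Omega)$. Then $\sigma=0$ and $\dv B=0$ on $[0,t_f]$.
\end{lem}
\begin{proof}
The MHD flux of the induction equation is an antisymmetric matrix, so it does not affect the gradient part $b_\parallel$ of $b$. For $\nu=0$ we have \eqref{constr} and $\partial_tb_\parallel+c^2\nabla\sigma=0$. Hence
\[
\frac d{dt}\int_\Omega\big(c^2\sigma^2+|b_\parallel|^2\big)=-c^2\int_\Omega\sigma^2\,\dv v ,
\]
and Gronwall's lemma gives the claim.

For $\nu>0$, the equation $\sigma_t=-\dv B$ shows that $\sigma\in H^1(0,t_f;L^2)$ and that $\sigma$ has mean zero. The induction equation gives $(\dv b)_t=-\Delta(\nu\sigma_t+c^2\sigma)$. With $\Sigma=\int_0^t\sigma$ and $B=b+\sigma v$, we obtain
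\[
\sigma_t=\nu\Delta\sigma+c^2\Delta\Sigma-\dv(\sigma v).
\]
Test with $(-\Delta)^{-1}\sigma$, and write $\|\sigma\|_{-1}=\|\nabla(-\Delta)^{-1}\sigma\|_{L^2}$. Then
\[
\frac12\frac d{dt}\big(\|\sigma\|_{-1}^2+c^2\|\Sigma\|_{L^2}^2\big)\le-\nu\|\sigma\|_{L^2}^2+\|v\|_\infty\|\sigma\|_{L^2}\|\sigma\|_{-1}\le\frac{\|v\|_\infty^2}{4\nu}\|\sigma\|_{-1}^2 .
\]
So $\sigma=0$, and then $\dv B=-\sigma_t=0$.
\end{proof}

\begin{rem}\label{rem:RH}
Let $\nu=0$, and consider a discontinuity with unit normal $n$, speed $\lambda$ and $\sigma_L=0$. The jump conditions for $\sigma$ and $b_n$ give $\sigma_R\big(c^2-\lambda(\lambda-v_{n,R})\big)=0$. Unless the front moves at a cleaning speed, we get $\sigma_R=0$, and the jump conditions are exactly those of MHD.
\end{rem}

\section{Split form discontinuous Galerkin approximation}\label{sec:dg}

We use the DG spectral element method (DGSEM) in flux differencing form \cite{FC,Carpenter,Gassner}, written in terms of pairs of nodes. Divide $\Omega$ into cubes of side $h\le1/3$. Each cube carries the tensor product Legendre--Gauss--Lobatto nodes of degree $N\ge1$. Let $\omega_0,\dots,\omega_N$ be the one-dimensional weights, $\mathcal D$ the differentiation matrix and $\mathcal Q=\operatorname{diag}(\omega)\mathcal D$. The SBP property is $\mathcal Q+\mathcal Q^T=\operatorname{diag}(-1,0,\dots,0,1)$.

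The index $i$ runs over all nodes $x_i$ of all elements, and $M_i$ is the quadrature weight of node $i$. We write $\ip{a,a'}=\sum_iM_i\,a_i\cdot a'_i$ and $\|a\|^2=\ip{a,a}$. To each coordinate line of an element we assign the area $\mathsf A$, which is $(h/2)^2$ times the product of its two transverse weights. There are two kinds of pairs.
\begin{itemize}
\item A \emph{volume pair} consists of the nodes in positions $l\neq l'$ on a line in the coordinate direction $e_k$. Here $n_{ij}=\mathsf A(\mathcal Q_{ll'}-\mathcal Q_{l'l})e_k$.
\item An \emph{interface pair} consists of the two copies of a node on a common face. Here $n_{ij}$ is $\mathsf A$ times the outer unit normal of the element of $i$.
\end{itemize}
For all other $i,j$ we set $n_{ij}=0$. Then $|n_{ij}|\le Ch^2$, and the SBP property gives
\begin{equation}\label{nij}
n_{ij}=-n_{ji},\qquad\sum_jn_{ij}=0 .
\end{equation}
On a pair we write $\jump a=a_j-a_i$ and $\avg a=\frac12(a_i+a_j)$, so that $\jump{aa'}=\avg a\jump{a'}+\jump a\avg{a'}$. The discrete gradient is $(\nabla_ha)_i=(2M_i)^{-1}\sum_jn_{ij}\jump a$, and $\dvh{}$ is the corresponding divergence. For a continuous function, $\nabla_h$ is the gradient of the interpolant on each element. It is therefore accurate to $O(h^N)$ for $C^{N+1}$ functions, and bounded for Lipschitz functions. By \eqref{nij}, with each unordered pair counted once,
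\begin{equation}\label{sbp}
\ip{a,\dvh X}=\sump\avg a\jump X\cdot n_{ij}=-\sump\jump a\avg X\cdot n_{ij}=-\ip{\nabla_ha,X}.
\end{equation}

The semi-discrete scheme is
\begin{equation}\label{scheme}
M_i\frac{dU_i}{dt}+\sum_j(F_{ij}+G_{ij})=M_i(\dvh F^v)_i .
\end{equation}
It contains no non-conservative term. We now define its three fluxes.

\emph{Advective flux.} We set
\begin{equation}\label{Fij}
F_{ij}=\begin{cases}F^{\EC}(U_i,U_j;n_{ij})&\text{on volume pairs},\\ \avg f\cdot n_{ij}-\frac12a_{ij}|n_{ij}|\jump U&\text{on interface pairs}.\end{cases}
\end{equation}
The flux $F^{\EC}$ is given in \eqref{EC} below. The speed $a_{ij}=a_{ji}$ is a locally Lipschitz function of the two states that exceeds the bound $a_0$ in \eqref{a0}.

\emph{Viscous flux.} The chain rule expresses $\nabla v$, $\nabla B$ and $\nabla T$ linearly in terms of $\nabla w$. We obtain $F^v_i$ by replacing $\nabla w$ with $(\nabla_hw)_i$ in $f^v$. This is the Bassi--Rebay discretization used in \cite{BR1,Bohm}.

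\emph{Coarse grid correction.} Take a uniform periodic mesh of width $H\le1/3$, whose cells are unions of elements. Let $\lambda_\alpha$ be its continuous trilinear hat functions, with vertices $x_\alpha$. Define
\begin{equation}\label{coarse}
y_\alpha=H^{-3}\ip{\lambda_\alpha,\dvh B},\qquad\beta_\alpha=H^{-3}\ip{\lambda_\alpha,\beta},\qquad r=\sum_\alpha\beta_\alpha y_\alpha\lambda_\alpha,
\end{equation}
\begin{equation}\label{Gij}
G_{ij}=-\nu\frac{\avg r}{\avg\beta}\big(0,\,0,\,\avg B\cdot n_{ij},\,n_{ij},\,0\big).
\end{equation}
By \eqref{sbp}, $y_\alpha=-H^{-3}\ip{\nabla\lambda_\alpha,B}$. Thus the correction only sees the divergence on the coarse scale, and $|y_\alpha|\le C\|B\|_\infty/H$. We will need $H\to0$, but this convergence may be arbitrarily slow.

\section{Entropy stable DG scheme for conservative GLM-MHD}\label{sec:es}

We treat the advective fluxes first, then the resistive and cleaning terms, and finally positivity.

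\subsection{Analysis of the advective parts}

The volume flux is that of Derigs et al.\ \cite{Derigs}, as stated in \cite{Bohm}, with the Euler part of Chandrashekar \cite{Chandra}. With $\xi=c^2\sigma$ and $a^{\ln}=\jump a/\jump{\ln a}$, the components of $F^{\EC}(U_i,U_j;n)$ are
\begin{equation}\label{EC}
\begin{aligned}
F_\rho&=\rho^{\ln}\avg{v_n},\qquad F_\sigma=\avg{B_n},\qquad F_b=\avg{v_n}\avg B-\avg{B_n}\avg v+\avg\xi n,\\
F_m&=F_\rho\avg v+\Big(\frac{\avg\rho}{\avg\beta}+\frac12\avg{|B|^2}\Big)n-\avg{B_n}\avg B,\\
F_E&=F_\rho\Big(\frac1{(\gamma-1)\beta^{\ln}}-\frac12\avg{|v|^2}\Big)+\avg v\cdot F_m+\avg B\cdot F_b\\
&\qquad+\avg{v\cdot B+\xi}F_\sigma-\avg{\tfrac12v_n|B|^2+\xi B_n}.
\end{aligned}
\end{equation}
This flux is smooth, symmetric and consistent with $f_n$. In \cite{Derigs,Bohm} it satisfies Tadmor's condition \cite{Tadmor} only up to a remainder $\avg{B_n}\jump\theta$. For the entropy variables \eqref{w} the remainder disappears.

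\begin{lem}[Entropy conservation of the volume flux]\label{lem:EC}
For all pairs of states in $\G$ we have $\jump w\cdot F^{\EC}=\jump{\Psi_n}$.
\end{lem}
\begin{proof}
Use $\jump{w_1}=\jump{\ln\rho}+\jump{\ln\beta}/(\gamma-1)-\frac12\jump{\beta|v|^2}$, the product rule for jumps and the definition of $F_E$. This gives
\begin{align*}
\jump w\cdot F^{\EC}={}&\avg{v_n}\jump\rho+\jump\beta\avg{\tfrac12v_n|B|^2+\xi B_n}\\
&+\avg\beta\Big(\jump v\cdot(F_m-F_\rho\avg v)+\jump B\cdot F_b+\jump{v\cdot B+\xi}\avg{B_n}\Big).
\end{align*}
The last bracket equals $\jump{v_n}\avg\rho/\avg\beta+\jump{\frac12v_n|B|^2+\xi B_n}$. The sum is therefore the jump of \eqref{Psi}.
\end{proof}

For the interface flux, let $U_L,U_R\in\G$ and $|n|=1$. Let $a_E$ bound the absolute wave speeds in the exact Riemann solution of the \emph{Euler} equations with data $(\rho,v,p)_{L,R}$ in the direction $n$. Explicit bounds are given in \cite{GP}. With maxima taken over the two states, define
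\begin{equation}\label{a0}
a_0=\frac{\max\{a_E,\ c+\max|v_n|\}+2c_A}{1-\zeta},\qquad c_A=\max\frac{|B|}{\sqrt\rho},\qquad\zeta=\max\frac{|\sigma|}{\sqrt\rho}<1 .
\end{equation}

\begin{lem}[Lax--Friedrichs intermediate state]\label{lem:LF}
For $a>a_0$, the state $\widehat U=\avg U-\jump{f_n}/(2a)$ satisfies
\[
\widehat U\in\G,\qquad S(\widehat U)\le\avg S-\frac{\jump{v_nS}}{2a}.
\]
Moreover, $\jump w\cdot\big(\avg{f_n}-\frac a2\jump U\big)\le\jump{\Psi_n}$.
\end{lem}

The proof is in \ref{app:LF}. The bound $a_0$ does not grow as the pressure tends to zero, and the lemma places no condition on $\jump{B_n}$. For the usual MHD flux, the corresponding positivity results need either a discrete divergence condition or a Powell term \cite{Wu,WuShu}.

\subsection{Analysis of the resistive and cleaning parts}

\begin{thm}[Conservation and entropy stability]\label{thm:ES}
Let $N\ge1$ and $\mu,\mu_R,\kappa,\nu\ge0$. The scheme \eqref{scheme} is locally conservative in all nine variables. Every solution with nodal values in $\G$ satisfies
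\begin{equation}\label{ES}
\frac d{dt}\sum_iM_iU_i=0,\qquad\frac d{dt}\sum_iM_iS(U_i)\le-\nu H^3\sum_\alpha\beta_\alpha y_\alpha^2 .
\end{equation}
\end{thm}
\begin{proof}
We have $M_i(\dvh F^v)_i=\sum_j\avg{F^v}\cdot n_{ij}$. So all terms in \eqref{scheme} are sums of fluxes that are antisymmetric in $(i,j)$, which gives conservation. For any nodal test vector $W$, antisymmetry and \eqref{sbp} give
\begin{equation}\label{weak}
\ip{W,U_t}=\sump\jump W\cdot(F_{ij}+G_{ij})-\ip{\nabla_hW,F^v}.
\end{equation}
Take $W=w$. By Lemmas~\ref{lem:EC} and \ref{lem:LF}, $\jump w\cdot F_{ij}\le\jump\Psi\cdot n_{ij}$, and these terms sum to zero by \eqref{nij}. The identity \eqref{visc} is algebraic in $\nabla w$, so $\ip{\nabla_hw,F^v}\ge0$. Finally, $\jump{\beta B}-\jump\beta\avg B=\avg\beta\jump B$ implies
\[
\sump\jump w\cdot G_{ij}=-\nu\sump\avg r\jump B\cdot n_{ij}=-\nu\ip{r,\dvh B}=-\nu H^3\sum_\alpha\beta_\alpha y_\alpha^2 .\qedhere
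\]
\end{proof}

\begin{rem}
For $\nu=0$ the proof uses only \eqref{nij} and $M_i>0$. It therefore also covers unstructured finite volume meshes, and curved elements that satisfy the discrete metric identities.
\end{rem}

\subsection{Positivity of the element means}

Lemma~\ref{lem:LF} makes the convex decomposition of Zhang and Shu \cite{ZS} available in the same form as in gas dynamics.

\begin{thm}[Admissibility and entropy inequality for the means]\label{thm:PP}
Consider the ideal case with $\nu=0$, and nodal values in $\G$. For an element $K$, let $a_K$ be at least as large as all $a_{ij}$ on its faces. Let $a_K$ also exceed $a_0$ for the two end nodes of each coordinate line of $K$, in the direction of that line. If
\[
\frac{6a_K\Delta t}{h}\le\frac1{N(N+1)},
\]
then the mean $\overline U_K$ after a forward Euler step lies in $\G$, and
\begin{equation}\label{budget}
h^3S(\overline U_K)\le\sum_{i\in K}M_iS(U_i)-\Delta t\sum_{i\in K,\ j\notin K}\Big(\avg{vS}\cdot n_{ij}-\tfrac12a_{ij}|n_{ij}|\jump S\Big).
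\end{equation}
\end{thm}
\begin{proof}
The volume fluxes cancel in the mean. Thus $\overline U_K$ is a convex combination, with weights $\mathsf A/(3h^2)$, of one expression for each coordinate line:
\[
\sum_{l=0}^N\frac{\omega_l}2U_l+\frac{3\Delta t}h(F_--F_+).
\]
Here $F_\mp$ are the Lax--Friedrichs fluxes in the direction of the line at its two ends, with speeds $a_\mp$. Let $\widehat U_\mp$ be their intermediate states, and let $\widehat U$ be the intermediate state of $(U_0,U_N)$ with speed $a_K$. Then
\[
F_--F_+=a_-(\widehat U_--U_0)+a_+(\widehat U_+-U_N)+a_K(2\widehat U-U_0-U_N).
\]
Since $\omega_0/2=\omega_N/2=1/(N(N+1))$, each line gives a convex combination of the $U_l$, $\widehat U_\mp$ and $\widehat U$. Lemmas~\ref{lem:G} and \ref{lem:LF} yield $\overline U_K\in\G$. The same decomposition holds with $(S,vS)$ in place of $(U,f)$. Jensen's inequality and Lemma~\ref{lem:LF} then give \eqref{budget}.
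\end{proof}

Scaling the new nodal values toward $\overline U_K$, as in \cite{ZS,LGJS}, makes them admissible and brings their quadrature entropy below the right-hand side of \eqref{budget}. The resulting explicit step is conservative, positive and entropy stable.

\section{Convergence results}\label{sec:conv}

In this section we consider the semi-discrete scheme \eqref{scheme} in the ideal case, with $N$, $c$ and $\nu$ fixed.

\subsection{Discontinuous solutions}

We identify nodal values with a function $U_h$ that is constant on subcells of volume $M_i$ in each element. As in the theorem of Lax and Wendroff \cite{LW}, we assume boundedness and strong convergence. We assume nothing about the total variation or the discrete divergence.

\begin{thm}[Lax--Wendroff theorem]\label{thm:LW}
Let $h\le H\to0$. Suppose that solutions $U_h$ of \eqref{scheme} on $[0,t_f]$ take values in a fixed compact subset of $\G$ and converge to $U$ in $L^1((0,t_f)\times\Omega)$. Suppose also that $U_h(0)\to(u_0,0)$ in $L^1(\Omega)$, where $\dv B_0=0$.
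\begin{enumerate}
\item[(a)] If $\nu>0$, then $U=(u,0)$ and $\dv B=0$. The function $u$ is a weak solution of the conservative ideal MHD equations with initial data $u_0$, and for all smooth $\varphi\ge0$ with $\varphi(t_f)=0$,
\begin{equation}\label{entineq}
\int_0^{t_f}\!\!\int_\Omega S\,(\varphi_t+v\cdot\nabla\varphi)+\int_\Omega S(u_0)\varphi(0)\ge0 .
\end{equation}
\item[(b)] If $\nu=0$, then $U$ is a weak solution of \eqref{sys} that satisfies \eqref{entineq}. The conclusion of (a) holds if and only if $\sigma_h\to0$ in $L^1$.
\end{enumerate}
\end{thm}
\begin{proof}
We prove (a). For (b), omit all terms containing $\nu$ and use Theorem~\ref{thm:main}(d).

\emph{Step 1: small oscillations.} By boundedness, $U_h\to U$ in $L^2$. Let $K_\alpha$ be the support of $\lambda_\alpha$. For any smooth function $a$ of $U_h$, put $a_\alpha=H^{-3}\ip{\lambda_\alpha,a}$. Then
\begin{equation}\label{osc}
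\int_0^{t_f}\Big(\sump h^3|\jump a|^2+\sum_\alpha\|a-a_\alpha\|^2_{L^2(K_\alpha)}\Big)dt\to0 .
\end{equation}
Indeed, this quadratic form is bounded uniformly by $C\|a\|_{L^2}^2$. It tends to zero on the nodal values of a fixed smooth function, and such functions approximate the limit of $a$ in $L^2$.

\emph{Step 2: the coarse divergence.} Integrating \eqref{ES} in time gives
\begin{equation}\label{ybound}
\int_0^{t_f}H^3\sum_\alpha y_\alpha^2\,dt\le C .
\end{equation}
So $r$ and $y^h=\sum_\alpha y_\alpha\lambda_\alpha$ are bounded in $L^2$. Let $I_H\varphi$ be the coarse trilinear interpolant of a smooth function $\varphi$. Then
\[
\ip{y^h,\varphi}=H^3\sum_\alpha y_\alpha\varphi(x_\alpha)+O(H)\Big(H^3\sum_\alpha y_\alpha^2\Big)^{1/2},\qquad
H^3\sum_\alpha y_\alpha\varphi(x_\alpha)=-\ip{\nabla I_H\varphi,B}.
\]
Hence the limit field satisfies $y:=\dv B\in L^2$, and $y^h\rightharpoonup y$ in $L^2$. By \eqref{osc} and \eqref{ybound}, the difference $r-\beta y^h=\sum_\alpha(\beta_\alpha-\beta)y_\alpha\lambda_\alpha$ tends to zero in $L^1$. Consequently $(r/\beta)g(U_h)\rightharpoonup y\,g(U)$ in $L^2$.

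\emph{Step 3: the equations.} Test \eqref{weak} with a smooth function $\varphi$, one component at a time. Interface pairs do not contribute, since $\jump\varphi=0$ on them. On volume pairs $\jump\varphi=O(h)$, and
\[
F_{ij}+G_{ij}=\avg{f-\nu(r/\beta)g}\cdot n_{ij}+O\big(h^2(1+\avg{|r|})\,|\jump U|\big).
\]
By \eqref{osc} and \eqref{ybound}, the remainder vanishes after summation and integration in time. By \eqref{sbp}, the main term sums to $\ip{\nabla_h\varphi,f-\nu(r/\beta)g}$. Step 2 now shows that $U$ is a weak solution of \eqref{sys} with initial data $(u_0,0)$ and $\dv B\in L^2$. Lemma~\ref{lem:constr} gives $\sigma=0$ and $\dv B=0$, so $u$ solves the MHD equations.

\emph{Step 4: the entropy inequality.} Take $W=\varphi w$ in \eqref{weak}, with $\varphi\ge0$. Using $\jump w\cdot F_{ij}\le\jump\Psi\cdot n_{ij}$ and \eqref{sbp}, we obtain
\begin{equation}\label{local}
\ip{\varphi,S_t}\le\sump\jump\varphi\big(\avg w\cdot F_{ij}-\avg\Psi\cdot n_{ij}\big)-\nu\sump\frac{\avg r\avg{\varphi\beta}}{\avg\beta}\jump B\cdot n_{ij}.
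\end{equation}
On volume pairs the bracket in the first sum is $\avg{vS}\cdot n_{ij}+O(h^2|\jump U|)$. The time integral of that sum therefore converges to $\iint Sv\cdot\nabla\varphi$.

In the second sum, $\avg r\avg{\varphi\beta}/\avg\beta=\avg{\varphi r}+O(h\avg{|r|})$. By \eqref{sbp}, \eqref{osc} and \eqref{ybound}, we may replace this sum by
\[
\ip{\varphi r,\dvh B}=H^3\sum_\alpha\beta_\alpha y_\alpha^2\varphi(x_\alpha)-\sum_\alpha\beta_\alpha y_\alpha\big\langle\nabla_h\big((\varphi-\varphi(x_\alpha))\lambda_\alpha\big),B-B_\alpha\big\rangle .
\]
The first term on the right is nonnegative. The functions $(\varphi-\varphi(x_\alpha))\lambda_\alpha$ are uniformly Lipschitz and supported in $K_\alpha$. So the second term is bounded by
\[
C\Big(H^3\sum_\alpha y_\alpha^2\Big)^{1/2}\Big(\sum_\alpha\|B-B_\alpha\|_{L^2(K_\alpha)}^2\Big)^{1/2},
\]
whose time integral tends to zero. Integrating \eqref{local} in time and passing to the limit gives \eqref{entineq}.
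\end{proof}

\subsection{Smooth solutions}

For general conservation laws with a convex entropy, error estimates of order $N$ for flux differencing methods were proved by Ranocha \cite{Ranocha} and by Chen, Liu and Shu \cite{CLS}. Theorem~\ref{thm:main} places MHD in that class. We give a short relative entropy proof, in the spirit of \cite{Ranocha}, that includes the coarse grid correction.

\begin{thm}[High-order convergence]\label{thm:err}
Let $N\ge2$ and $\nu\ge0$. Let $u\in C^{N+1}([0,t_f]\times\Omega)$ be a solution of ideal MHD with $\rho,p>0$ and $\dv B=0$, and put $V=(u,0)$. Start \eqref{scheme} from the nodal values of $V(0)$. For small $h$ the numerical solution exists on $[0,t_f]$, stays in $\G$, and satisfies
\[
\max_{0\le t\le t_f}\|U_h-V\|\le Ch^N ,
\]
uniformly in $H$.
\end{thm}
\begin{proof}
Write $z_i=U_i-V(x_i)$, and mark functions of $V$ with a prime. Choose $\epsilon>0$ such that the closed $\epsilon$-neighborhood of the range of $V$ lies in $\G$. We work on a time interval on which $\max_i|z_i|\le\epsilon$. There the relative entropy
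\[
\mathcal E=\sum_iM_i\big(S(U_i)-S(V_i)-w_i'\cdot z_i\big)
\]
is comparable to $\|z\|^2$. By \eqref{ES} and \eqref{weak},
\begin{equation}\label{rel}
\frac{d\mathcal E}{dt}\le-\nu H^3\sum_\alpha\beta_\alpha y_\alpha^2-\ip{w'_t,z}-\sump\jump{w'}\cdot F_{ij}-\sump\jump{w'}\cdot G_{ij}.
\end{equation}
Only volume pairs contribute, and on them $\jump{w'}=O(h)$.

Expand the sum with $F_{ij}$ about $z=0$. The term of order zero vanishes by Lemma~\ref{lem:EC} and \eqref{nij}, and the quadratic remainder is $O(\|z\|^2)$. By the symmetry of the flux, the linear term is $\sum_i2M_i(\dvh Z^i)_i$, where
\[
Z^i_k(x)=\big(w'(x)-w'_i\big)\cdot\partial_1F^{\EC}\big(V_i,V(x);e_k\big)z_i
\]
and $\partial_1$ is the derivative in the first state. Symmetry and consistency give $\partial_1F^{\EC}(V,V;e_k)=\frac12\partial_Uf_k(V)$. Hence
\[
2(\dvh Z^i)_i=\sum_k\partial_kw'(x_i)\cdot\partial_Uf_k(V_i)z_i+O(h^N|z_i|).
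\]
By Theorem~\ref{thm:main}(b), $w'_t+\sum_k\partial_Uf_k(V)^T\partial_kw'=0$. The second and third terms in \eqref{rel} are therefore together bounded by $C(\|z\|^2+h^N\|z\|)$.

The last term in \eqref{rel} equals
\[
\nu\sump\frac{\avg r}{\avg\beta}\Big(\avg{\beta'}\jump{B'}+\jump{\beta'}\avg{B'-B}\Big)\cdot n_{ij}=\nu\ip{r,\dvh B'}+O(\nu\|r\|\|z\|).
\]
We have $\|\dvh B'\|\le Ch^N$ and $\|r\|^2\le CH^3\sum_\alpha\beta_\alpha y_\alpha^2$. By Young's inequality, the first and last terms in \eqref{rel} are together at most $C(\|z\|^2+h^{2N})$.

Gronwall's lemma now gives $\|z\|\le Ch^N$. Hence $\max_i|z_i|\le Ch^{N-3/2}<\epsilon$ for small $h$, and the solution continues up to $t_f$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that the ideal MHD equations are the restriction of a system of nine conservation laws with a strictly convex entropy, and that the resistive terms dissipate this entropy. Conservation and entropy stability are therefore compatible without a discrete divergence constraint. The resulting DGSEM keeps the volume flux of \cite{Derigs,Bohm}, drops the non-conservative terms, and recovers the primitive variables by \eqref{inv}.

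Several questions remain. Theorem~\ref{thm:LW} assumes boundedness and strong convergence, and it concerns the semi-discrete scheme. Its part (a) uses $\nu>0$, whereas Theorem~\ref{thm:PP} is proved for $\nu=0$ and gives no lower bound on the time step. For $\nu=0$ the constraint is preserved by Lipschitz solutions and across fronts that do not move at a cleaning speed, but we do not know whether it is preserved by all bounded weak solutions. Theorem~\ref{thm:nogo} shows that a constant coefficient argument cannot settle this. Finally, the present work is analytical, and the practical performance of the method has still to be tested.

\appendix

\section{Proof for the Lax--Friedrichs intermediate state}\label{app:LF}

We prove Lemma~\ref{lem:LF}. The linear description of the admissible set and the weighted mean velocity used below are taken from Wu \cite{Wu}. Relative entropy bounds for MHD intermediate states with a Powell term appear in \cite{CWY}.

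\emph{Step 1: relative entropy and flux.} Take arbitrary parameters $\rho^*,\beta^*>0$ and $v^*,B^*,\sigma^*$, with no condition on $\sigma^*$. Define $w^*$ and $\Psi^*$ by \eqref{w} and \eqref{Psi}, where $s^*=(1-\gamma)\ln\rho^*-\ln\beta^*$. Introduce the affine function
\[
\mathcal L^*(U)=w^*\cdot U-\rho^*-\tfrac12\beta^*\big(|B^*|^2+c^2\sigma^{*2}\big)=\frac{\gamma-s^*}{\gamma-1}\rho-\rho^*-\beta^*\ell^*(U),
\]
where
\[
\ell^*(U)=E-m\cdot v^*-b\cdot B^*+\tfrac12\rho|v^*|^2-\sigma v^*\!\cdot B^*+\tfrac12|B^*|^2-c^2\sigma\sigma^*+\tfrac12c^2\sigma^{*2}.
\]
If $\rho>\sigma^2$, then \eqref{sup} shows that the minimum of $\ell^*(U)$ over the parameters is $E-E_0$.

For $U\in\G$ put $\mathcal H=S-\mathcal L^*(U)$ and $\mathcal K=v_nS-w^*\cdot f_n+\Psi_n^*$. Both vanish when the parameters are the primitive variables of $U$. Write $\delta v=v-v^*$, and similarly $\delta B$ and $\delta\sigma$. Direct expansion gives
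\begin{align}
\mathcal H&=\mathcal H^E+\beta^*\big(\tfrac12|\delta B|^2+\tfrac12c^2\delta\sigma^2-\sigma\,\delta v\cdot\delta B\big),\label{H}\\
\mathcal K&=\mathcal K^E+\beta^*\big(\delta v\cdot(B\times(n\times\delta B))+\tfrac12v_n^*|\delta B|^2+c^2\delta\sigma\,\delta B_n\big).\label{K}
\end{align}
Here $\mathcal H^E$ and $\mathcal K^E$ are the relative entropy and its flux for the Euler equations at the state $(\rho,v,p)$. Since $S$ is convex in $(\rho,p)$, we have $\mathcal H^E\ge\frac12\beta^*\rho|\delta v|^2$.

\emph{Step 2: the two-state inequality.} We claim that, for all parameters,
\begin{equation}\label{two}
\mathcal K_R-\mathcal K_L\le a\,(\mathcal H_L+\mathcal H_R)\qquad\text{if }a\ge a_0 .
\end{equation}
For each of the two states let
\[
X=\sqrt\rho\,|\delta v|,\qquad Y=|\delta B|,\qquad\mathcal N=\mathcal H^E+\tfrac12\beta^*(Y^2+c^2\delta\sigma^2).
\]
Then $\mathcal N\ge\frac12\beta^*(X^2+Y^2)$, and \eqref{H} gives $\mathcal H\ge(1-\zeta)\mathcal N$. We now bound the jump of each term in \eqref{K}.

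The exact Riemann solution of the Euler equations, with vacuum if necessary, satisfies $\partial_t\mathcal H^E+\partial_x\mathcal K^E\le0$. Integrate over $[-a_E,a_E]\times[0,1]$ as in \cite{HLL}, and use $\mathcal H^E\ge0$ at the final time. This gives
\[
\jump{\mathcal K^E}\le a_E(\mathcal H_L^E+\mathcal H_R^E).
\]
For each state,
\[
|\delta v\cdot(B\times(n\times\delta B))|\le\tfrac12c_A(X^2+Y^2),\qquad c^2|\delta\sigma\,\delta B_n|\le\tfrac12c\,(Y^2+c^2\delta\sigma^2).
\]
For the remaining term, let $\hat v=(\sqrt{\rho_L}\,v_L+\sqrt{\rho_R}\,v_R)/(\sqrt{\rho_L}+\sqrt{\rho_R})$. Then
\[
|\hat v-v^*|\le\frac{X_L+X_R}{\sqrt{\rho_L}+\sqrt{\rho_R}},\qquad|\jump B|\le c_A(\sqrt{\rho_L}+\sqrt{\rho_R}),\qquad\tfrac12\jump{|\delta B|^2}=\jump B\cdot\avg{\delta B}.
\]
Splitting $v_n^*=\hat v_n-(\hat v_n-v_n^*)$, we obtain
\begin{align*}
\tfrac12v_n^*\jump{|\delta B|^2}&\le\tfrac12|\hat v_n|(Y_L^2+Y_R^2)+\tfrac12c_A(X_L+X_R)(Y_L+Y_R)\\
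&\le\tfrac12|\hat v_n|(Y_L^2+Y_R^2)+\tfrac12c_A(X_L^2+X_R^2+Y_L^2+Y_R^2).
\end{align*}
Adding these bounds gives
\[
\jump{\mathcal K}\le\big(\max\{a_E,\,c+|\hat v_n|\}+2c_A\big)(\mathcal N_L+\mathcal N_R),
\]
which proves \eqref{two}.

\emph{Step 3: conclusion.} Write $\widehat U(a)=\avg U-\jump{f_n}/(2a)$. Inequality \eqref{two} is equivalent to
\begin{equation}\label{dual}
\mathcal L^*\big(\widehat U(a)\big)\le\avg S-\frac{\jump{v_nS}}{2a}.
\end{equation}
Divide by $\beta^*$ and let $\beta^*\to\infty$ with the other parameters fixed. This gives $\ell^*(\widehat U(a_0))\ge0$ for all $v^*,B^*,\sigma^*$. The quadratic part of $\ell^*$ in $(v^*,B^*)$ must then be nonnegative, so $\rho\ge\sigma^2$ at $\widehat U(a_0)$.

For $a>a_0$, the state $\widehat U(a)$ is a convex combination of $\widehat U(a_0)$ and $\avg U\in\G$, with positive weight on $\avg U$. Hence $\rho>\sigma^2$ and $\min\ell^*>0$ at $\widehat U(a)$, that is, $\widehat U(a)\in\G$. Choosing the parameters in \eqref{dual} to be the primitive variables of $\widehat U(a)$ gives the entropy inequality.

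Finally, apply \eqref{two} with the parameters of $U_L$ and with those of $U_R$, and add the two inequalities. The result is
\[
2\big(\jump w\cdot\avg{f_n}-\jump{\Psi_n}\big)\le a\jump w\cdot\jump U ,
\]
which is the last assertion of the lemma.\qed

\end{document}
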